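# A short proof of the scaling limit for the diffusion exit from a planar saddle

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a small noise diffusion started near the stable manifold of a planar saddle, the exit time and the exit point have a joint scaling limit. This theorem is due to Almada Monter and Bakhtin, who derived it from normal form theory. We give a short proof of the full statement, resonant eigenvalues included. It uses only the stable manifold theorem and basic Itô calculus.

## 1. Introduction

The exit problem asks when and where a small white noise perturbation of a flow leaves a domain. If the flow carries the initial point to a saddle, the Freidlin–Wentzell theory [8] identifies the candidate exit points but does not distinguish among them. Kifer [10] showed that the exit follows the unstable manifold and takes logarithmic time. Day [7] and Bakhtin [4] found the law of the correction to this time. To pass from one saddle of a heteroclinic network to the next, one also needs the scaling limit of the exit point. Bakhtin [5] obtained it for saddles that admit a $C^2$ linearization.

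Almada Monter and Bakhtin [2] removed the linearization hypothesis in the plane. Their result is the main theorem of the thesis [1, Section 2.2], and it is Theorem 1 below. We know of no other proof in this generality. The later work [6] refers to [2, 5] for it. The approach through nonsmooth Itô calculus in [3] assumes additive noise, a fixed initial point, and a linearizing map with Hölder derivatives.

The proof in [1, 2] first makes the drift polynomial by a theorem of Il'yashenko and Yakovenko [9], and then analyzes the resonant monomials. It cuts the trajectory into four pieces. Two of them lie away from the saddle and need limit theorems of their own. The other two meet at an intermediate scale and need a series of stopping time estimates. The reason for these estimates is that the nonlinearity enters Duhamel's formula as an additive remainder, which must be smaller than a prescribed power of the noise intensity.

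We put the nonlinearity into the integrating factor instead. Let $u$ and $v$ be defining functions of the stable and unstable manifolds. Since these curves are invariant, the values of $u$ and $v$ along the diffusion solve scalar *linear* equations with random coefficients. The nonlinear error now sits in an exponent, where it only has to tend to zero, and dominated convergence shows that it does. Moreover, $u$ and $v$ can be defined along the whole route from the initial point to the boundary. Each equation is therefore solved once, up to the exit time, and resonances play no role.

Several ingredients are borrowed. Reading the exit time from the unstable coordinate and substituting it into the stable one is the scheme of [5, 2]. The Gaussian limit in Section 7 is the counterpart of [5, Lemma 8.9]. Near the saddle, our normalization of $u$ and $v$ is the planar case of a form used by Afraimovich and by Ovsyannikov and Shilnikov, see [12, Chapter 2 and Appendix A]. In [1, 2] the corresponding bounds are deduced from the polynomial normal form. All these ingredients are proved here directly.

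Sections 2 and 3 contain the setting and the theorem. The functions $u$ and $v$ are constructed in Section 4. Section 5 identifies the limit and reduces the theorem to two lemmas, which are proved in Sections 6 and 7.

## 2. Setting

Let $b$ be a $C^\infty$ vector field on $\mathbb R^2$, and let $\sigma$ be a $2\times2$ matrix function with $\sigma\sigma^*$ positive definite. Both are bounded and Lipschitz with constant $L$. We study

$$
dX_\epsilon=b(X_\epsilon)\,dt+\epsilon\sigma(X_\epsilon)\,dW,\qquad X_\epsilon(0)=x_0+\epsilon^\alpha\xi_\epsilon .
$$

Here $W$ is a planar Wiener process and $\alpha\in(0,1]$. The random vectors $\xi_\epsilon$ are independent of $W$ and converge in law to $\xi_0$ as $\epsilon\to0$. We use the augmented filtration $(\mathcal F_t)$ generated by $\xi_\epsilon$ and $W$.

Let $S^t$ be the flow of $b$. We assume that $b(0)=0$ and $\nabla b(0)=\operatorname{diag}(\lambda_+,-\lambda_-)$ with $\lambda_\pm>0$. The stable manifold theorem [11, Section 2.7] provides two locally invariant curves $x_1=h_s(x_2)$ and $x_2=h_u(x_1)$, where $h_s$ and $h_u$ are $C^\infty$ and vanish at $0$ together with their first derivatives. Every orbit that tends to $0$ as $t\to+\infty$ eventually lies on the first curve. The same holds for $t\to-\infty$ and the second curve. The continuations of these curves by the flow are denoted by $\mathcal W^s$ and $\mathcal W^u$.

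Let $D$ be a bounded domain containing $0$. We assume that the branch of $\mathcal W^u$ leaving $0$ in the direction $\pm e_1$ first meets $\partial D$ at a point $q_\pm$. Near $q_\pm$ the boundary is a $C^1$ curve, and the branch crosses it transversally into the complement of $\bar D$. The point $x_0$ lies on $\mathcal W^s$, and its forward orbit stays in $D$. Thus the compact sets

$$
\Gamma^s=\{0\}\cup\{S^tx_0:t\ge0\},\qquad
\Gamma^u=\{0\}\cup\{S^{-t}q_+,\,S^{-t}q_-:t\ge0\}
$$

meet only at $0$. We write $\Gamma=\Gamma^s\cup\Gamma^u$. If $\alpha<1$, we also require

$$
\mathbf P\{\xi_0\text{ is tangent to }\mathcal W^s\text{ at }x_0\}=0. \tag{1}
$$

For $x_0\ne0$, this says that $\xi_0$ is almost surely not collinear with $b(x_0)$.

All these assumptions hold in the setting of [1, Section 2.1]. The exit time is $\tau_\epsilon^D=\inf\{t>0:X_\epsilon(t)\in\partial D\}$.

## 3. Main result

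**Theorem 1** ([1, 2]). *Let $\beta=\min\{1,\alpha\lambda_-/\lambda_+\}$. There are random variables $\psi_\epsilon$ and random vectors $\phi_\epsilon$ such that*

$$
X_\epsilon(\tau_\epsilon^D)=q_{\operatorname{sgn}\psi_\epsilon}+\epsilon^\beta\phi_\epsilon
$$

*and*

$$
\Theta_\epsilon=\Big(\psi_\epsilon,\ \phi_\epsilon,\ \tau_\epsilon^D+\frac{\alpha}{\lambda_+}\ln\epsilon\Big)
$$

*converges in law as $\epsilon\to0$. The limit is given by formula (5) below.*

Throughout the proof, $C$ denotes constants independent of $\epsilon$, gradients are row vectors, and $\operatorname{sgn}0=+$. We write $o_{\mathbf P}(1)$ for quantities that tend to zero in probability, and $O_{\mathbf P}(c_\epsilon)$ for those whose ratio to $c_\epsilon$ is bounded in probability as $\epsilon\to0$. "With high probability" means with probability tending to one.

## 4. Simplifying change of variables

For a linear drift one would work with the coordinates $u=x_1$ and $v=x_2$. The next lemma supplies substitutes for them near all of $\Gamma$.

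**Lemma 2.** *There are a bounded open set $N\supset\Gamma$ and compactly supported $C^\infty$ functions $u,v,a_+,a_-$ on $\mathbb R^2$ with the following properties.*

*(a) On $\bar N$,*

$$
\nabla u\,b=a_+u,\qquad \nabla v\,b=-a_-v,\qquad a_\pm\ge\lambda_\pm/2,\qquad |a_\pm-\lambda_\pm|\le C|uv|.
$$

*(b) The function $u$ vanishes on $\Gamma^s$, and $\pm u(q_\pm)>0$. The kernel of $\nabla u(x_0)$ is the tangent line to $\mathcal W^s$ at $x_0$.*

*(c) The zero set of $v$ in $\bar N\cap\bar D$ is $\Gamma^u$. The kernel of $\nabla v(q_\pm)$ is spanned by $b(q_\pm)$.*

**Proof.** We begin near the origin. Put $\mu_1=\lambda_+$ and $\mu_2=-\lambda_-$. In the local coordinates $y_1=x_1-h_s(x_2)$, $y_2=x_2-h_u(x_1)$, both axes are invariant. Hence the flow satisfies

$$
\dot y_i=k_i(y)\,y_i,\qquad k_i(0)=\mu_i,\qquad i=1,2,
$$

with smooth $k_i$. Choose an open coordinate square $B$ centered at $0$ on which $k_1>0>k_2$, and set

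$$
w_i(y)=y_i\exp\Big(-\sum_{j=1}^2\int_0^{y_j}\frac{k_i(se_j)-\mu_i}{s\,k_j(se_j)}\,ds\Big).
$$

The integrands are smooth because the numerators vanish at $s=0$. Along the flow, $\dot w_i=(\mu_i+\delta_i)w_i$, where

$$
\delta_i(y)=k_i(y)-\mu_i-\sum_{j=1}^2\frac{k_j(y)}{k_j(y_je_j)}\big(k_i(y_je_j)-\mu_i\big).
$$

The function $\delta_i$ vanishes on both axes. It is therefore a smooth multiple of $y_1y_2$, and hence of $w_1w_2$.

Next we transport $w_1$ and $w_2$ along $\Gamma$. Let $I^s=B\cap\{y_1=0\}$ and $I^u=B\cap\{y_2=0\}$. The first segment is forward invariant and the second is backward invariant. Choose $t_0>0$ with $S^{t_0}\Gamma^s\subset I^s$ and $S^{-t_0}\Gamma^u\subset I^u$.

The compact set $\Gamma^s\setminus I^s$ does not meet $\Gamma^u$, so some smooth $\chi_s:\mathbb R^2\to[0,1]$ equals $1$ on $\Gamma^s\setminus I^s$ and $0$ on $\Gamma^u$. Define $\chi_u$ in the same way, with $s$ and $u$ interchanged. Put

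$$
\theta=t_0(\chi_s-\chi_u),\qquad \Pi(x)=S^{\theta(x)}x .
$$

Then $\Pi(\Gamma^s)\subset I^s$ and $\Pi(\Gamma^u)\subset I^u$. On the open set $\Pi^{-1}(B)\supset\Gamma$ define

$$
u_i=e^{-\mu_i\theta}\,w_i\circ\Pi,\qquad u=u_1,\quad v=u_2 .
$$

Since $\Pi(S^tx)=S^{t+\theta(S^tx)}x$, differentiating $u_i(S^tx)$ at $t=0$ gives

$$
\nabla u_i\,b=\big[\mu_i+(1+\nabla\theta\,b)\,\delta_i\circ\Pi\big]u_i .
$$

Call the bracket $a_+$ for $i=1$ and $-a_-$ for $i=2$. Then $a_\pm-\lambda_\pm$ is a smooth multiple of $uv$, which vanishes on $\Gamma$. So (a) holds for every sufficiently small neighborhood $N$ of $\Gamma$.

To check (b) and (c), fix $z\in\Gamma$. For $x$ near $z$, the points $\Pi(x)$ and $S^{\theta(z)}x$ are joined by a short orbit segment in $B$, on which $\dot y_i=k_iy_i$. Consequently, near $z$, the function $u_i$ is a smooth positive multiple of $y_i\circ S^{\theta(z)}$. Since $y\circ S^{\theta(z)}$ is a local diffeomorphism, this gives (b) and the assertion about $\nabla v(q_\pm)$.

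The same description shows that $v\ne0$ on $\Gamma^s\setminus\{0\}$, and that near $z\in\Gamma^u$ the zeros of $v$ form a short arc of $\mathcal W^u$ through $z$. The part of this arc in $\bar D$ belongs to $\Gamma^u$. Hence (c) holds for small $N$. Finally, multiply all four functions by a cutoff equal to $1$ near $\bar N$. ∎

## 5. Proof of Theorem 1

From now on we write $X_t=X_\epsilon(t)$, $U_t=u(X_t)$ and $V_t=v(X_t)$. Let

$$
G=N\cap D,\qquad \zeta=\epsilon^{-1/2}\wedge\inf\{t\ge0:X_t\notin G\},\qquad f=\nabla u\,\sigma,\qquad g=\nabla v\,\sigma .
$$

By Itô's formula and Lemma 2(a), on $[0,\zeta]$ we have

$$
dU_t=a_+(X_t)U_t\,dt+\epsilon f(X_t)\,dW_t+\epsilon^2\kappa_+(X_t)\,dt, \tag{2}
$$

$$
dV_t=-a_-(X_t)V_t\,dt+\epsilon g(X_t)\,dW_t+\epsilon^2\kappa_-(X_t)\,dt. \tag{3}
$$

Here $f$, $g$ and the Itô corrections $\kappa_\pm$ are bounded and Lipschitz.

Put $m=|\ln\epsilon|^{1/2}$ and define

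$$
\begin{gathered}
\psi_\epsilon=\nabla u(x_0)\xi_\epsilon+\mathbf 1_{\{\alpha=1\}}\int_0^m e^{-\lambda_+t}f(S^tx_0)\,dW_t,\\
q=q_{\operatorname{sgn}\psi_\epsilon},\qquad
T=\frac1{\lambda_+}\ln\frac{u(q)}{\epsilon^\alpha\psi_\epsilon},
\end{gathered}\tag{4}
$$

with $T=0$ if $\psi_\epsilon=0$. The point $q$ and the time $T$ are $\mathcal F_m$-measurable predictions of the exit point and the exit time.

Take $\xi_0$ independent of $W$. Then $\psi_\epsilon$ converges in law to

$$
\psi_0=\nabla u(x_0)\xi_0+\mathbf 1_{\{\alpha=1\}}\int_0^\infty e^{-\lambda_+t}f(S^tx_0)\,dW_t .
$$

We have $\mathbf P\{\psi_0=0\}=0$. For $\alpha<1$ this follows from (1) and Lemma 2(b). For $\alpha=1$ the independent Gaussian summand has positive variance, since $f(x_0)\neq0$. In particular, both $\psi_\epsilon$ and $1/\psi_\epsilon$ are $O_{\mathbf P}(1)$.

Let $Z$ be a standard Gaussian variable independent of $\psi_0$, and let

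$$
\gamma_\pm^2=\int_0^\infty e^{-2\lambda_-r}\,|g(S^{-r}q_\pm)|^2\,dr .
$$

The following two lemmas come from solving (2) and (3), respectively.

**Lemma 3.** *With high probability $\tau_\epsilon^D=\zeta$. Moreover, $X_\zeta=q+o_{\mathbf P}(1)$ and $\zeta=T+o_{\mathbf P}(1)$.*

**Lemma 4.** *There are random variables $\eta_\epsilon$ such that $(\psi_\epsilon,\eta_\epsilon)\to(\psi_0,\gamma_{\operatorname{sgn}\psi_0}Z)$ in law and*

$$
V_\zeta=\epsilon^{\alpha\lambda_-/\lambda_+}\,v(x_0)\Big(\frac{\psi_\epsilon}{u(q)}\Big)^{\lambda_-/\lambda_+}+\epsilon\,\eta_\epsilon+\epsilon^\beta o_{\mathbf P}(1).
$$

We now deduce the theorem. By Lemma 2(c) and transversality, there is a unique vector $\ell_\pm$ tangent to $\partial D$ at $q_\pm$ with $\nabla v(q_\pm)\ell_\pm=1$. Then

$$
x-q_\pm=v(x)\big(\ell_\pm+o(1)\big)\qquad\text{as }x\to q_\pm\text{ along }\partial D .
$$

Put $\phi_\epsilon=\epsilon^{-\beta}(X_\epsilon(\tau_\epsilon^D)-q)$. Lemma 3 gives

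$$
\phi_\epsilon=\epsilon^{-\beta}V_\zeta\,\big(\ell_{\operatorname{sgn}\psi_\epsilon}+o_{\mathbf P}(1)\big),\qquad
\tau_\epsilon^D+\frac\alpha{\lambda_+}\ln\epsilon=\frac1{\lambda_+}\ln\frac{u(q)}{\psi_\epsilon}+o_{\mathbf P}(1)
$$

with high probability. By Lemma 4, $\Theta_\epsilon$ therefore differs by $o_{\mathbf P}(1)$ from a fixed function of $(\psi_\epsilon,\eta_\epsilon)$ that is continuous off the line $\psi=0$. The continuous mapping theorem shows that $\Theta_\epsilon\to\Theta_0$ in law, where on the event $\{\pm\psi_0>0\}$

$$
\begin{gathered}
\Theta_0=\Big(\psi_0,\ \phi_0,\ \frac1{\lambda_+}\ln\frac{u(q_\pm)}{\psi_0}\Big),\\
\phi_0=\Big[\mathbf 1_{\{\alpha\lambda_-\le\lambda_+\}}\,v(x_0)\Big(\frac{\psi_0}{u(q_\pm)}\Big)^{\lambda_-/\lambda_+}+\mathbf 1_{\{\alpha\lambda_-\ge\lambda_+\}}\,\gamma_\pm Z\Big]\ell_\pm .
\end{gathered}\tag{5}
$$

This proves Theorem 1. ∎

For $x_0\ne0$ we have $v(x_0)\neq0$, and (5) displays the three regimes described in [1]. Given the exit direction, the fluctuation $\phi_0$ is centered Gaussian if $\alpha\lambda_->\lambda_+$ and one-sided if $\alpha\lambda_-<\lambda_+$. In the case of equality it is the sum of both terms.

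## 6. Proof of Lemma 3

We use two standard facts here and in Section 7.

**(F1)** If $H$ is progressively measurable, then for all $c,h>0$,

$$
\mathbf P\Big\{\sup_t\Big|\int_0^tH\,dW\Big|>c\Big\}\le\frac h{c^2}+\mathbf P\Big\{\int_0^\infty|H|^2dt\ge h\Big\}.
$$

To see this, stop the integral when its quadratic variation reaches $h$ and apply Doob's inequality. Thus an estimate $o_{\mathbf P}(1)$ or $O_{\mathbf P}(c_\epsilon)$ for the $L^2(dt)$ norm of an integrand passes to the supremum of its Itô integral.

**(F2)** Let $h_\epsilon(t)$ be jointly measurable, with $h_\epsilon(t)=o_{\mathbf P}(1)$ for almost every $t$. Suppose that with high probability $|h_\epsilon|\le h$ everywhere, where $h$ is deterministic and integrable. Then $\int|h_\epsilon|\,dt=o_{\mathbf P}(1)$. This is dominated convergence applied to $\int\mathbf E(|h_\epsilon|\wedge h)\,dt$.

The integrating factors for (2) and (3) are built from

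$$
A_\pm(t)=\int_0^ta_\pm(X_s)\,ds .
$$

The next lemma contains all the control of the nonlinearity that we need.

**Lemma 5.** *We have $\zeta\to\infty$ in probability and $V_\zeta=o_{\mathbf P}(1)$. For every fixed $r>0$,*

$$
\sup\big\{|X_t-S^{t-s}X_s|:\ s,t\in[0,\epsilon^{-1/2}],\ |t-s|\le r\big\}=o_{\mathbf P}(1). \tag{6}
$$

*Furthermore,*

$$
\sup_{t\le\zeta}|A_\pm(t)-\lambda_\pm t|=o_{\mathbf P}(1). \tag{7}
$$

**Proof.** By (F1), the variable $\Delta=\sup_{t\le\epsilon^{-1/2}}|\epsilon\int_0^t\sigma(X)\,dW|$ is $O_{\mathbf P}(\epsilon^{3/4})$. Gronwall's inequality, applied to each path either forward or backward from time $s$, gives

$$
|X_t-S^{t-s}X_s|\le2\Delta e^{L|t-s|},\qquad s,t\in[0,\epsilon^{-1/2}].
$$

This proves (6). Taking $s=0$, we see that $X_t\to S^tx_0$ in probability, uniformly on bounded intervals. Since $\Gamma^s$ is a compact subset of the open set $G$, it follows that $\zeta\to\infty$ in probability.

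Next let

$$
R_t=\epsilon\int_0^tg(X)\,dW+\epsilon^2\int_0^t\kappa_-(X)\,ds,\qquad \rho=\sup_{t\le\zeta}|R_t| .
$$

By (F1), $\rho=O_{\mathbf P}(\epsilon^{3/4})$. By (3), the difference $V-R$ solves the ordinary differential equation $(V-R)'=-a_-(V-R)-a_-R$. Hence

$$
V_t-R_t=e^{-A_-(t)}V_0-\int_0^ta_-(X_s)\,e^{A_-(s)-A_-(t)}R_s\,ds,\qquad t\le\zeta .
$$

The kernel multiplying $R_s$ is positive and has integral at most $1$. Therefore

$$
|V_t|\le Ce^{-\lambda_-t/2}+2\rho,\qquad t\le\zeta .
$$

In particular $V_\zeta=o_{\mathbf P}(1)$. Combining this bound with Lemma 2(a), we also get

$$
\sup_{t\le\zeta}|A_\pm(t)-\lambda_\pm t|\le C\int_0^\zeta|U_tV_t|\,dt
\le C\int_0^\infty|U_t|\,e^{-\lambda_-t/2}\,dt+C\epsilon^{-1/2}\rho .
$$

The last term is $O_{\mathbf P}(\epsilon^{1/4})$. The integral before it is $o_{\mathbf P}(1)$ by (F2), because $u$ is bounded and $U_t\to u(S^tx_0)=0$ in probability for each $t$. ∎

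**Proof of Lemma 3.** Solving (2) and using $a_+\ge\lambda_+/2$, we obtain

$$
\epsilon^{-\alpha}e^{-A_+(\zeta)}U_\zeta=\epsilon^{-\alpha}U_0+\epsilon^{1-\alpha}\int_0^\zeta e^{-A_+(t)}f(X_t)\,dW_t+O(\epsilon^{2-\alpha}). \tag{8}
$$

Since $u(x_0)=0$, the first term on the right is $\nabla u(x_0)\xi_\epsilon+o_{\mathbf P}(1)$. To compare the stochastic integrals in (8) and (4), consider the difference of their integrands,

$$
\mathbf 1_{\{t\le\zeta\}}e^{-A_+(t)}f(X_t)-\mathbf 1_{\{t\le m\}}e^{-\lambda_+t}f(S^tx_0).
$$

It is bounded by $Ce^{-\lambda_+t/2}$, and by Lemma 5 it is $o_{\mathbf P}(1)$ for each $t$. Apply (F2) to its squared norm, and then (F1). The two integrals differ by $o_{\mathbf P}(1)$, and the one in (4) is $O_{\mathbf P}(1)$. So the right side of (8) equals $\psi_\epsilon+o_{\mathbf P}(1)$. By (7) and $1/\psi_\epsilon=O_{\mathbf P}(1)$,

$$
U_\zeta=\epsilon^\alpha e^{\lambda_+\zeta}\,\psi_\epsilon\,\big(1+o_{\mathbf P}(1)\big). \tag{9}
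$$

Since $u$ is bounded, (9) forces $\zeta\le\frac\alpha{\lambda_+}|\ln\epsilon|+O_{\mathbf P}(1)$. With high probability, therefore, $0<\zeta<\epsilon^{-1/2}$ and $X_\zeta\in\partial G$.

By Lemma 2(c), the only zeros of $v$ on the compact set $\partial G$ are $q_+$ and $q_-$. Since $V_\zeta=o_{\mathbf P}(1)$, the distance from $X_\zeta$ to $\{q_+,q_-\}$ is $o_{\mathbf P}(1)$. By (9), $u(X_\zeta)$ has the sign of $\psi_\epsilon$ with high probability, while $\pm u(q_\pm)>0$. Hence $X_\zeta=q+o_{\mathbf P}(1)$.

The points $q_\pm$ lie in the open set $N$, and $N\cap\partial G\subset\partial D$. Thus $\zeta=\tau_\epsilon^D$ with high probability. Finally, substituting $U_\zeta=u(q)+o_{\mathbf P}(1)$ into (9) and taking logarithms gives $\zeta=T+o_{\mathbf P}(1)$. ∎

## 7. Proof of Lemma 4

Solving (3) and using $a_-\ge\lambda_-/2$, we obtain

$$
V_\zeta=e^{-A_-(\zeta)}\Big(V_0+\epsilon\int_0^\zeta e^{A_-(t)}g(X_t)\,dW_t\Big)+O(\epsilon^2).
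$$

By (7) and Lemma 3, $A_-(\zeta)=\lambda_-T+o_{\mathbf P}(1)$. Therefore

$$
V_\zeta=\big(1+o_{\mathbf P}(1)\big)\big(e^{-\lambda_-T}V_0+\epsilon J\big)+O(\epsilon^2),\qquad
J=e^{-\lambda_-T}\int_0^\zeta e^{A_-(t)}g(X_t)\,dW_t .
$$

Here $V_0=v(x_0)+o_{\mathbf P}(1)$, and $e^{-\lambda_-T}=(\epsilon^\alpha\psi_\epsilon/u(q))^{\lambda_-/\lambda_+}$ whenever $\psi_\epsilon\neq0$. It remains to show that $J=\eta_\epsilon+o_{\mathbf P}(1)$, with $\eta_\epsilon$ as in the lemma.

By (4), $T=\frac\alpha{\lambda_+}|\ln\epsilon|+O_{\mathbf P}(1)$, so $T-m\to\infty$ in probability. The times before $m$ contribute

$$
e^{-\lambda_-(T-m)}\int_0^{m\wedge\zeta}e^{A_-(t)-\lambda_-m}g(X_t)\,dW_t
$$

to $J$. This is $o_{\mathbf P}(1)$, since the integral is $O_{\mathbf P}(1)$ by (7) and (F1).

For $t\in\mathbb R$ define

$$
H(t)=\mathbf 1_{\{m<t\le\zeta\}}\,e^{A_-(t)-\lambda_-T}g(X_t),\qquad
\hat H(t)=\mathbf 1_{\{m<t\le T\}}\,e^{-\lambda_-(T-t)}g(S^{t-T}q).
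$$

Both processes are progressively measurable, because $T$ and $q$ are $\mathcal F_m$-measurable. For the same reason, the factor $e^{-\lambda_-T}$ can be moved inside a stochastic integral that starts at time $m$. Hence $J=\int H\,dW+o_{\mathbf P}(1)$. We set $\eta_\epsilon=\int\hat H\,dW$ and compare the two integrands at time $t=T-r$, for fixed $r\neq0$.

If $r<0$, both vanish with high probability, since $\zeta-T=o_{\mathbf P}(1)$. If $r>0$, both indicators equal $1$ with high probability, and (7) gives

$$
A_-(T-r)-\lambda_-T=-\lambda_-r+o_{\mathbf P}(1).
$$

Estimate (6) is uniform in $s$ and $t$, so it applies at the random times $s=\zeta$ and $t=T-r$. Together with Lemma 3, it yields

$$
X_{T-r}=S^{T-r-\zeta}X_\zeta+o_{\mathbf P}(1)=S^{-r}q+o_{\mathbf P}(1).
$$

Thus $H(T-r)-\hat H(T-r)=o_{\mathbf P}(1)$ for every $r\ne0$.

By (7) and Lemma 3, with high probability both $|H(T-r)|$ and $|\hat H(T-r)|$ are at most $Ce^{-\lambda_-r}\mathbf 1_{\{r\ge-1\}}$ for all $r$. So (F2), applied in the variable $r$, gives $\int|H-\hat H|^2dt=o_{\mathbf P}(1)$. Then (F1) gives $J=\eta_\epsilon+o_{\mathbf P}(1)$.

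Finally, $\hat H$ is $\mathcal F_m$-measurable and vanishes up to time $m$. Conditionally on $\mathcal F_m$, the variable $\eta_\epsilon$ is therefore centered Gaussian with variance

$$
\int_0^{(T-m)^+}e^{-2\lambda_-r}\,|g(S^{-r}q)|^2\,dr=\gamma^2_{\operatorname{sgn}\psi_\epsilon}+o_{\mathbf P}(1).
$$

Since $\psi_\epsilon$ is $\mathcal F_m$-measurable and $\mathbf P\{\psi_0=0\}=0$, for all real $c_1,c_2$ we get

$$
\begin{aligned}
\mathbf E\,e^{ic_1\psi_\epsilon+ic_2\eta_\epsilon}
&=\mathbf E\exp\big(ic_1\psi_\epsilon-\tfrac12c_2^2\gamma^2_{\operatorname{sgn}\psi_\epsilon}\big)+o(1)\\
&\longrightarrow\mathbf E\exp\big(ic_1\psi_0-\tfrac12c_2^2\gamma^2_{\operatorname{sgn}\psi_0}\big).
\end{aligned}
$$

The limit is the characteristic function of $(\psi_0,\gamma_{\operatorname{sgn}\psi_0}Z)$. ∎
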